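\documentclass[prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\pa}{\parallel}
\newcommand{\wc}[1]{\mathcal{C}_{#1}}
\newcommand{\HT}[1]{H_T^{(#1)}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mh}{\hat m}

\begin{document}

\title{\boldmath Exact Tests of Low Recoil Universality in
$\bar B\to\bar K^*\ell^+\ell^-$ Decays\\ with the Complete Operator Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tests of the low recoil operator product expansion (OPE) in
$\bar B\to\bar K^*(\to\bar K\pi)\ell^+\ell^-$ decays receive a background from
scalar and tensor operators, which has so far been controlled by bounds from
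other decays. We derive three polynomial inequalities among the angular
coefficients that these operators cannot violate. They follow from the
universality of the photon-mediated amplitude, and hold for arbitrary complex
semileptonic couplings, form factors and lepton mass. One is linearly sensitive
to the same OPE correction as $J_7$, and another to its real part. The first two
extend to lower bounds on the correction that require only angular data. At
leading order in $1/m_b$ we find a new relation among $J_4$, $J_5$, $J_{6s}$ and
$J_{6c}$, which removes the scalar contamination of $\HT2$, and show that it
completes the list of low recoil relations. At this order there are exactly
three independent form factor free observables. One of them is new and measures
the phase of the scalar couplings.
\end{abstract}

\maketitle

\section{Introduction}

The search for New Physics (NP) in $b\to s\ell^+\ell^-$ transitions is limited
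by hadronic effects, which can imitate a shift of the Standard Model (SM)
couplings. At large dilepton mass $q^2$ they are treated with an Operator
Product Expansion (OPE) \cite{GP,BBF}. Combined with the improved Isgur-Wise
relations, its leading order gives the $\bar B\to\bar K^*\ell^+\ell^-$
transversity amplitudes as \cite{BHD10,BHD}
\begin{equation}\label{eq:univ}
A_{0,\pa}^{L,R}=-C_-^{L,R}f_{0,\pa}\,,\qquad A_\perp^{L,R}=C_+^{L,R}f_\perp\,,
\end{equation}
with real form factors $f_i$. The polarizations $0$ and $\pa$ share one
short-distance coefficient even if right-handed currents are present. We refer
to this property as universality. A test of it should not presuppose the absence
of NP.

Bobeth, Hiller and van Dyk \cite{BHD} studied this problem for all semileptonic
dimension-six operators. They showed that the observables $\HT{1,3,4,5}$ stay
free of form factors while $\HT2$ does not, and that each of their low recoil
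relations is broken by some operator. Using bounds from
$\bar B\to\bar K\mu^+\mu^-$ and $\bar B_s\to\mu^+\mu^-$, they estimated NP
backgrounds of up to $8\%$ in $|\HT1|=1$ and $6\%$ in $\HT2=\HT3$. The background
in their best test, $J_7=0$, corresponds to an OPE correction of $4\%$.

The external bounds have since been tightened \cite{BBJ}, and the OPE has been
compared with data for vector and axial-vector couplings \cite{BHN}. Relations
among the angular coefficients are known for operator sets without tensors
\cite{Egede,Anatomy,DS,MSD}. For the complete basis, exact relations are known
at the kinematic endpoint \cite{HZ}. LHCb has now measured the angular
distribution in a fit that allows for scalar and tensor amplitudes and for the
muon mass \cite{LHCb}.

We answer the following questions for the complete basis, away from the
endpoint:
\begin{enumerate}
\item[\it i)] Are there tests of universality that no semileptonic operator can
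 fake, whatever its size?
\item[\it ii)] Can such tests be linear in the OPE corrections?
\item[\it iii)] What is the full list of leading-order relations?
\item[\it iv)] What is the full list of form factor free observables?
\end{enumerate}
The main result is the set of inequalities (\ref{eq:I})--(\ref{eq:III}). It
rests on the fact that tensor operators and OPE corrections move a certain
determinant of angular coefficients in opposite directions.

Section \ref{sec:H} fixes the amplitudes and the assumptions. Section
\ref{sec:low} contains the inequalities and the answers to {\it iii)} and
{\it iv)}. Section \ref{sec:ope} treats the response to OPE corrections, and
Section \ref{sec:concl} concludes. The appendices give the angular coefficients
and the longer derivations.

\section{The Effective Hamiltonian}\label{sec:H}

We use the conventions of the latest arXiv version of Ref.~\cite{BHD},
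\begin{equation}
\mathcal H_{\rm eff}=-\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\frac{\alpha_e}{4\pi}
\sum_i\wc i\,\mathcal O_i\,.
\end{equation}
Besides dipole and four-quark operators the sum contains
\begin{equation}
\begin{aligned}
\mathcal O_{9(9')}&=[\bar s\gamma_\mu P_{L(R)}b][\bar\ell\gamma^\mu\ell]\,,&
\mathcal O_{10(10')}&=[\bar s\gamma_\mu P_{L(R)}b][\bar\ell\gamma^\mu\gamma_5\ell]\,,\\
\mathcal O_{S(S')}&=[\bar sP_{R(L)}b][\bar\ell\ell]\,,&
\mathcal O_{P(P')}&=[\bar sP_{R(L)}b][\bar\ell\gamma_5\ell]\,,\\
\mathcal O_T&=[\bar s\sigma_{\mu\nu}b][\bar\ell\sigma^{\mu\nu}\ell]\,,&
\mathcal O_{T5}&=[\bar s\sigma_{\mu\nu}b][\bar\ell\sigma^{\mu\nu}\gamma_5\ell]\,,
\end{aligned}
\end{equation}
with arbitrary complex coefficients. As in Ref.~\cite{BHD}, we work at lowest
order in QED and with a narrow $K^*$, and assume that the $K\pi$ S-wave has been
subtracted. Except in Section \ref{sec:bin}, $q^2$ is fixed. We write
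$\mh=2m_\ell/\sqrt{q^2}$ and $\beta=\sqrt{1-\mh^2}>0$, and never expand in $\mh$.

Corrections to Eq.~(\ref{eq:univ}) arise from dipole and four-quark operators.
These couple to the leptons through a photon, so their most general effect is
$C_\pm^{L,R}\to C_\pm^{L,R}+\delta_i$, with one complex $\delta_i(q^2)$ for each
polarization. The $\delta_i$ include power corrections and duality violation. We
define
\begin{equation}
v_-=\wc{79}^{\rm eff}-\wc{7'9'}^{\rm eff}+\delta_\pa\,,\quad
v_+=\wc{79}^{\rm eff}+\wc{7'9'}^{\rm eff}+\delta_\perp\,,\quad
a_\pm=\wc{10}\pm\wc{10'}\,,\quad
\delta=\delta_0-\delta_\pa\,.
\end{equation}
Here $\wc{79}^{\rm eff}=\wc9+2\kappa m_bM_B\wc7/q^2+Y(q^2)$, where $Y$ is the
leading four-quark contribution and $\kappa=1+O(\alpha_s)$, and likewise for
$\wc{7'9'}^{\rm eff}$. At fixed $q^2$ the shifts of $v_\pm$ are equivalent to
shifts of $\wc9$ and $\wc{9'}$. Hence $\delta$ is the only correction that a
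model-independent test can detect, and universality means $\delta=0$.

We label the amplitudes by the lepton current: vector ($\cV$), axial-vector
($\cA$), the electric and magnetic components of the tensor ($\cE,\cB$), scalar
($\cS$) and pseudoscalar ($\cP$). They are
\begin{equation}\label{eq:amps}
\begin{aligned}
(\cV_0,\cV_\pa,\cV_\perp)&=\sqrt2\,\big(-(v_-+\delta)f_0,\ -v_-f_\pa,\ v_+f_\perp\big)\,,\\
(\cA_0,\cA_\pa,\cA_\perp)&=\sqrt2\,\big(-a_-f_0,\ -a_-f_\pa,\ a_+f_\perp\big)\,,\\
(\cE_0,\cE_\pa,\cE_\perp)&=\big(-\wc{T5}\,t_0,\ -\wc{T5}\,t_\pa,\ \wc T\,t_\perp\big)\,,\\
(\cB_0,\cB_\pa,\cB_\perp)&=\big(\wc T\,t_0,\ \wc T\,t_\pa,\ -\wc{T5}\,t_\perp\big)\,,\\
\cS&=-\Delta_Sf_t\,,\qquad\cP=\tilde\Delta_Pf_t\,,
\end{aligned}
\end{equation}
with $\Delta_S=\wc S-\wc{S'}$ and
$\tilde\Delta_P=\wc P-\wc{P'}+2m_\ell(m_b+m_s)a_-/q^2$. The seven form factors
$f_i,t_i,f_t$ are listed in Appendix \ref{app:J}. We use only that they are real,
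and take them to be nonzero. Let
\begin{equation}
r=f_0/f_\pa\,,\qquad r_T=t_0/t_\pa\,,\qquad d=r_T-r\,.
\end{equation}
The Isgur-Wise relations read
\begin{equation}\label{eq:IW}
t_i=\sqrt2\,c_T(1+\hat\Lambda_i)f_i\,,\qquad c_T=4\kappa M_B/\sqrt{q^2}\,,\qquad
\hat\Lambda_i=O(\Lambda_{\rm QCD}/m_b)\,.
\end{equation}
By leading order we mean $\delta_i=\hat\Lambda_i=0$, which implies $d=0$.

\section{$\bar B\to\bar K^*\ell^+\ell^-$ at low recoil}\label{sec:low}

Section \ref{sec:obs} introduces convenient combinations of the twelve angular
coefficients $J_i$. Section \ref{sec:exact} gives the constraints that hold for
arbitrary form factors, and Sections \ref{sec:rel} and \ref{sec:clean} treat the
leading order. Table \ref{tab} compares the results with Ref.~\cite{BHD}.

\begin{table}[h]
\begin{tabular}{c|c|c|c}
\hline\hline
SM relation & Breaking by NP \cite{BHD} & Replacement & Response to $\delta$\\
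\hline
$|\HT1|=1$ & $O(\hat\Lambda^2)$ & Eq.~(\ref{eq:I}) & quadratic\\
$\HT4=\HT5$ & $O(\hat\Lambda)$ & Eq.~(\ref{eq:II}) & linear in $\im\,\delta$\\
$\HT2=\HT3$ & leading order & Eq.~(\ref{eq:III}) & linear in $\re\,\delta$\\
\hline\hline
\end{tabular}
\caption{Low recoil relations and the inequalities that replace them. No
semileptonic operator breaks the latter. The last column refers to real SM-type
couplings.\label{tab}}
\end{table}

\subsection{Angular observables}\label{sec:obs}

With $J_\pa=2J_{2s}-J_3$, $J_\perp=2J_{2s}+J_3$ and $k=4/(3\beta^2)$ we set
\begin{equation}\label{eq:defs}
\begin{gathered}
g_{00}=-kJ_{2c}\,,\quad g_{\pa\pa}=kJ_\pa\,,\quad g_{\perp\perp}=kJ_\perp\,,\quad
g_{0\pa}=\sqrt2\,kJ_4\,,\quad h_0=\sqrt2\,kJ_8\,,\quad h_\pa=-kJ_9\,,\\
(p_0,\,p_\pa,\,p_c,\,p_7)=\frac1{3\beta}\,
\big(2\sqrt2J_5,\ 2J_{6s},\ J_{6c},\ 2\sqrt2J_7\big)\,.
\end{gathered}
\end{equation}
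The observables of Refs.~\cite{BHD10,BHD} are then
\begin{equation}
\HT1=\frac{g_{0\pa}}{\sqrt{g_{00}g_{\pa\pa}}}\,,\qquad
\big(\HT2,\HT4\big)=\frac{(p_0,h_0)}{\sqrt{g_{00}g_{\perp\perp}}}\,,\qquad
\big(\HT3,\HT5\big)=\frac{(p_\pa,h_\pa)}{\sqrt{g_{\pa\pa}g_{\perp\perp}}}\,.
\end{equation}
Whenever an $\HT i$ appears we assume $g_{ii}>0$, and in explicit values also
$f_i>0$. The polynomial statements need neither assumption.

For any lepton mass, Appendix \ref{app:J} gives
\begin{align}
g_{ij}&=\re\big(\cV_i\cV_j^*+\cA_i\cA_j^*\big)-\tau\,t_it_j\,,\qquad
\tau=|\wc T|^2+|\wc{T5}|^2\,,\label{eq:g}\\
h_i&=\im\big(\cV_i\cV_\perp^*+\cA_i\cA_\perp^*\big)\,.\label{eq:h}
\end{align}
Tensor operators thus subtract a positive semidefinite matrix from $g$ and leave
$h$ unchanged.

\subsection{Exact inequalities}\label{sec:exact}

Consider the polynomials
\begin{equation}
\begin{aligned}
Q_1&=2J_4^2+J_{2c}J_\pa\,,\\
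Q_2&=J_{2c}J_9^2-4J_4J_8J_9-2J_\pa J_8^2\,,\\
Q_3&=4J_4J_5+2J_{2c}J_{6s}+J_\pa J_{6c}\,.
\end{aligned}
\end{equation}
{\it If $\delta=0$, then for all couplings, form factors and lepton masses}
\begin{align}
Q_1&\geq0\,,\label{eq:I}\\
Q_2&\geq0\,,\label{eq:II}\\
Q_3^2&\leq8\,Q_1\Big(J_{1c}+J_{2c}+\frac{2\mh^2}{\beta^2}|J_{2c}|\Big)
\Big(J_{1s}+J_{2s}+\frac{\mh^2}{\beta^2}|J_\pa|\Big)\,.\label{eq:III}
\end{align}
The first two are equivalent to
\begin{equation}\label{eq:Hform}
|\HT1|\geq1\,,\qquad
\big|\HT4-\HT1\HT5\big|\leq|\HT5|\sqrt{\big(\HT1\big)^2-1}\,.
\end{equation}
The sign in Eq.~(\ref{eq:I}) can already be read off at $O(\hat\Lambda^2)$ from
the expansion of $\HT1$ in Ref.~\cite{BHD}. Equations (\ref{eq:II}) and
(\ref{eq:III}) say that the measured $Q_1$ limits how far NP can break the other
two relations.

To derive them, put $U=|\cV_\pa|^2+|\cA_\pa|^2$ and
$u=|\cE_\pa|^2+|\cB_\pa|^2=\tau t_\pa^2$. For $\delta=0$, Eq.~(\ref{eq:amps})
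gives
\begin{equation}\label{eq:prop}
(\cV_0,\cA_0)=r\,(\cV_\pa,\cA_\pa)\,,\qquad(\cE_0,\cB_0)=r_T\,(\cE_\pa,\cB_\pa)\,,
\end{equation}
and therefore
\begin{equation}\label{eq:gUu}
g_{\pa\pa}=U-u\,,\quad g_{0\pa}=rU-r_Tu\,,\quad g_{00}=r^2U-r_T^2u\,,\quad
h_0=rh_\pa\,.
\end{equation}
Substitution yields
\begin{align}
k^2Q_1&=g_{0\pa}^2-g_{00}g_{\pa\pa}=Uu\,d^2\,,\label{eq:Q1}\\
k^3Q_2&=-\big(g_{\pa\pa}h_0^2-2g_{0\pa}h_0h_\pa+g_{00}h_\pa^2\big)=u\,d^2h_\pa^2\,,
\label{eq:Q2}
\end{align}
which proves Eqs.~(\ref{eq:I}) and (\ref{eq:II}). Dividing Eq.~(\ref{eq:Q2}) by
$g_{00}g_{\pa\pa}g_{\perp\perp}$ and completing the square gives
Eq.~(\ref{eq:Hform}). Equation (\ref{eq:III}) is proved in Appendix
\ref{app:III}.

Without further input, Eqs.~(\ref{eq:I}) and (\ref{eq:II}) cannot be
strengthened. Every generic set of values of $J_{2s,2c,3,4,8,9}$ with $Q_{1,2}>0$
is attained with $\delta=0$, see Appendix \ref{app:compl}. The constant $8$ in
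Eq.~(\ref{eq:III}) is also optimal.

\subsection{Relations at leading order}\label{sec:rel}

For $d=0$, Eqs.~(\ref{eq:gUu}), (\ref{eq:Q1}) and (\ref{eq:III}) give
\begin{gather}
2J_4^2+J_{2c}J_\pa=0\,,\qquad 2J_4J_8=J_{2c}J_9\,,\label{eq:old}\\
4J_4J_5+2J_{2c}J_{6s}+(2J_{2s}-J_3)\,J_{6c}=0\,.\label{eq:new}
\end{gather}
Equations (\ref{eq:old}) are the relations $|\HT1|=1$ and $\HT{1c}=1$ of
Ref.~\cite{BHD}. To our knowledge Eq.~(\ref{eq:new}) is new. It reduces to their
$\HT{1b}=1$ for $J_{6c}=0$. It can be written as $p_0=rp_\pa-p_c/r$, so the
scalar contribution to $J_5$ is fixed by $J_{6c}$ and can be subtracted:
\begin{equation}\label{eq:H2hat}
\hat H_T^{(2)}\equiv
\frac{\beta\,\big[J_5-J_4J_{6c}/(2J_{2c})\big]}{\sqrt{-2J_{2c}J_\perp}}
=\HT1\HT3\,.
\end{equation}
Unlike $\HT2$, this observable is free of form factors in the complete basis, for
any lepton mass.

{\it There are no further relations.} Any polynomial in the $J_i$ that vanishes
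at leading order for all couplings and form factors is, for $J_4\neq0$, a
consequence of Eqs.~(\ref{eq:old}) and (\ref{eq:new}). Indeed, these equations
express all twelve $J_i$ rationally through the nine quantities
\begin{equation}\label{eq:nine}
r=\frac{g_{0\pa}}{g_{\pa\pa}},\quad g_{\pa\pa},\quad g_{\perp\perp},\quad h_\pa,\quad
p_\pa,\quad p_c,\quad p_7,\quad Y_s=\tfrac43(J_{1s}-3J_{2s}),\quad
Y_c=\tfrac23(J_{1c}+J_{2c})\,.
\end{equation}
Appendix \ref{app:compl} shows that the attainable values of these contain an
open subset of $\mathbb R^9$. A rational function that vanishes there vanishes
identically.

\subsection{Form factor free observables}\label{sec:clean}

At leading order the first seven quantities in Eq.~(\ref{eq:nine}) factorize,
including all lepton mass terms:
\begin{equation}\label{eq:scal}
r=\frac{f_0}{f_\pa}\,,\quad g_{\pa\pa}\propto f_\pa^2\,,\quad
g_{\perp\perp}\propto f_\perp^2\,,\quad h_\pa,\,p_\pa\propto f_\pa f_\perp\,,\quad
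p_c\propto f_0f_t\,,\quad p_7\propto f_\perp f_t\,.
\end{equation}
The form factors therefore also cancel in
\begin{equation}\label{eq:H6}
\HT6\equiv2\sqrt2\,\frac{J_7}{J_{6c}}\sqrt{\frac{-J_{2c}}{J_\perp}}
=-\frac{\im\big[(c_T\wc T+\mh v_+)\Delta_S^*+c_T\wc{T5}\tilde\Delta_P^*\big]}
{\re\big[(c_T\wc{T5}+\mh v_-)\Delta_S^*+c_T\wc T\tilde\Delta_P^*\big]}
\sqrt{\frac{\rho_1^--c_T^2\tau}{\rho_1^+-c_T^2\tau}}\,,
\end{equation}
where $\rho_1^\pm=|v_\pm|^2+|a_\pm|^2$. This observable is defined only if
$J_{6c}\neq0$. If only scalar operators are added to the SM, it equals
$\tan(\arg\Delta_S-\arg\wc{79}^{\rm eff})$.

{\it Every smooth function $F$ of the $J_i$ that is free of form factors for all
couplings is, near a generic point, a function of $\HT3$, $\HT5$ and $\HT6$.}

To see this, regard $F$ as a function of the coordinates (\ref{eq:nine}). With
the vectors $y_i\propto f_i$ and $s\propto f_t$ of Appendix \ref{app:J},
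\begin{equation}
Y_s=|y_\pa|^2+|y_\perp|^2\,,\qquad Y_c=r^2|y_\pa|^2+|s|^2\,.
\end{equation}
Independence of $f_\perp$ and of $f_t$ means
\begin{equation}
\begin{aligned}
\big(2g_{\perp\perp}\partial_{g_{\perp\perp}}+h_\pa\partial_{h_\pa}
+p_\pa\partial_{p_\pa}+p_7\partial_{p_7}\big)F+2|y_\perp|^2\,\partial_{Y_s}F&=0\,,\\
\big(p_c\partial_{p_c}+p_7\partial_{p_7}\big)F
+2\big(Y_c-r^2Y_s+r^2|y_\perp|^2\big)\,\partial_{Y_c}F&=0\,.
\end{aligned}
\end{equation}
By Appendix \ref{app:compl}, $|y_\perp|^2$ can be varied while all nine
coordinates stay fixed. Hence $\partial_{Y_s}F=\partial_{Y_c}F=0$. The four form
factor rescalings act independently on the seven remaining variables
(\ref{eq:scal}), which leaves three invariants. These can be chosen as
$\HT{3,5,6}$, which are independent because each contains a variable
($p_\pa$, $h_\pa$, $p_7$) that the other two lack.

Reference \cite{BBJ} remarks that $J_{1s}-3J_{2s}$, $J_{1c}+J_{2c}$ and $J_{6c}$
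have no form factor free versions at low recoil in the general case. The argument
above proves this for the first two. For $J_{6c}$, Eq.~(\ref{eq:H6}) provides
one by normalizing to $J_7$.

\section{Probing the OPE}\label{sec:ope}

We now allow $\delta\neq0$. Let $\eta=d/r$ and $\rho_T=u/(2f_\pa^2)$. Taking the
determinant of Eq.~(\ref{eq:g}) in the $(0,\pa)$ block gives, without
approximation,
\begin{equation}\label{eq:Q1delta}
\frac{k^2Q_1}{4f_0^2f_\pa^2}=-|a_-|^2|\delta|^2-\big[\im(\delta v_-^*)\big]^2
+\rho_T\big(|\delta-\eta v_-|^2+\eta^2|a_-|^2\big)\,.
\end{equation}
Without tensors, and for $a_-\neq0$, every $\delta\neq0$ violates
Eq.~(\ref{eq:I}). The block is then positive definite, so Eq.~(\ref{eq:II}) is
violated too unless $J_8=J_9=0$.

The second and third tests respond linearly. Take SM-type operators, with
$v_\pm=v$, $\rho_1=|v|^2+|\wc{10}|^2$ and $\rho_2=\re(v\,\wc{10}^*)$. To first
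order in $\delta$,
\begin{equation}
\begin{aligned}
g_{0\pa}&=2f_0f_\pa[\rho_1+\re(\delta v^*)]\,,&
g_{00}&=2f_0^2[\rho_1+2\re(\delta v^*)]\,,&
h_0&=-2f_0f_\perp\im(\delta v^*)\,,\\
p_0&=2f_0f_\perp[2\rho_2+\re(\delta\,\wc{10}^*)]\,,&
p_\pa&=4f_\pa f_\perp\rho_2\,,&
p_7&=-2f_0f_\pa\im(\delta\,\wc{10}^*)\,,
\end{aligned}
\end{equation}
while $h_\pa=0$ and $g_{ii}=2f_i^2\rho_1$ for $i=\pa,\perp$. It follows that
\begin{align}
\HT4-\HT1\HT5&=-\frac{\im(\delta v^*)}{\rho_1}\,,\label{eq:linIm}\\
\HT1\HT2-\HT3&=\frac{\rho_1\re(\delta\,\wc{10}^*)-2\rho_2\re(\delta v^*)}{\rho_1^2}\,.
\label{eq:linRe}
\end{align}
The left side of Eq.~(\ref{eq:linRe}) is proportional to $Q_3$. Both combinations
vanish at $\delta=0$ for any $v_\pm$, so $\delta_\perp-\delta_\pa$ enters only at
second order.

Since $|v|\simeq|\wc{10}|$ in the SM, Eq.~(\ref{eq:linIm}) has the same
sensitivity as $J_7$, for which
$p_7/\sqrt{g_{00}g_{\pa\pa}}=-\im(\delta\,\wc{10}^*)/\rho_1$. Right-handed
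currents can dominate $J_8$ and $J_9$ separately \cite{BHD}, but they cancel in
this combination.

For real couplings Eq.~(\ref{eq:linRe}) equals
$\wc{10}(\wc{10}^2-v^2)\,\re\,\delta/\rho_1^2$. It probes the real part, which
$J_7$ does not, although the coefficient is accidentally small in the SM. This
term is absent for the ansatz $A_i^{L,R}\propto C^{L,R}f_i(1+\epsilon_i)$ of
Ref.~\cite{BHD}, which rescales the $\wc{10}$ amplitude along with the
photon-mediated one. With that ansatz the right side of Eq.~(\ref{eq:linIm})
becomes $-\im(\epsilon_0-\epsilon_\pa)$.

\subsection{NP pollution}

A violation of Eq.~(\ref{eq:Hform}) yields a lower bound on $\delta$ that holds
for any NP. The non-universal amplitude is
$\cD=\cV_0-r\cV_\pa=-\sqrt2\,\delta f_0$. We define
\begin{equation}
\bar\delta=|\cD|/\sqrt{g_{00}}\,,\qquad w=|\cV_\perp|/\sqrt{g_{\perp\perp}}\,.
\end{equation}
In the SM, $\bar\delta\simeq|\delta|/\sqrt{\rho_1}$ and $w\simeq1/\sqrt2$. For
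arbitrary couplings, form factors and lepton mass,
\begin{align}
1-\big(\HT1\big)^2&\leq\bar\delta^2\,,\label{eq:M1}\\
\big|\HT4-\HT1\HT5\big|&\leq w\,\bar\delta
+|\HT5|\sqrt{\big(\HT1\big)^2-1+\bar\delta^2}\,.\label{eq:M2}
\end{align}
For the proof, let $\hat r=g_{0\pa}/g_{\pa\pa}$. Equations (\ref{eq:g}) and
(\ref{eq:h}) give
\begin{gather}
g_{\pa\pa}(r-\hat r)^2+g_{00}\Big[1-\big(\HT1\big)^2\Big]
=g_{00}-2rg_{0\pa}+r^2g_{\pa\pa}=|\cD|^2-u\,d^2\leq|\cD|^2\,,\label{eq:step1}\\
h_0-\hat rh_\pa=\im(\cD\cV_\perp^*)+(r-\hat r)h_\pa\,.\label{eq:step2}
\end{gather}
Equation (\ref{eq:step1}) implies Eq.~(\ref{eq:M1}) and bounds $|r-\hat r|$.
Inserting this bound in Eq.~(\ref{eq:step2}) and dividing by
$\sqrt{g_{00}g_{\perp\perp}}$ gives Eq.~(\ref{eq:M2}).

The factor $w$ is bounded by data as well. From
$\beta^2\cV_\perp=(\cV_\perp+\mh\cE_\perp)-\mh(\cE_\perp+\mh\cV_\perp)$ and
Eq.~(\ref{eq:sums}),
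\begin{equation}
\beta^2|\cV_\perp|\leq\sqrt{\tfrac43(J_{1s}+J_{2s})}+\mh\sqrt{Y_s}\,.
\end{equation}

Two limitations remain. First, tensors cannot create a violation, but they can
hide a small one. For $\rho_T<|a_-|^2$, Eq.~(\ref{eq:Q1delta}) and the triangle
inequality show that $Q_1\geq0$ requires
\begin{equation}
|\delta|\leq|\eta|\,\frac{\sqrt{\rho_1^-\rho_T}}{|a_-|-\sqrt{\rho_T}}\,.
\end{equation}
Second, $\delta$ contains the dipole power correction
$2\kappa m_bM_B(\wc7-\wc{7'})(\hat\Lambda_0-\hat\Lambda_\pa)/q^2$, which
Ref.~\cite{BHD} also counts among the effects to be probed. For unrestricted
couplings and form factors this term can take any value. Separating it from
duality violation therefore requires outside input.

\subsection{Binning and CP averaging}\label{sec:bin}

The ratios $r$ and $r_T$ are the same in the CP-conjugate decay. Equations
(\ref{eq:I})--(\ref{eq:III}) therefore also hold for the sums $J_i+\bar J_i$,
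where the bar conjugates the weak phases. In the derivations each product of
amplitudes is simply summed over both decays.

CP averaging also reduces the background to $J_7$, because the tensor--scalar
term is odd in the weak phases (compare Refs.~\cite{BHP,BHN}). A term
$\propto\mh\,\im Y\,\re\Delta_S$ survives, as the numerator of Eq.~(\ref{eq:H6})
shows. It is small for muons, but has no mass suppression for $\tau$ leptons.

In a finite bin the variation of $r(q^2)$ acts like a small non-universality.
Suppose that $\delta=0$ and $|r-r_0|\leq\sigma$ in the bin. Let
$\langle\cdot\rangle$ denote integration with a common positive weight. Then
\begin{equation}
\langle g_{00}-2r_0g_{0\pa}+r_0^2g_{\pa\pa}\rangle\leq\sigma^2\langle U\rangle\,,\qquad
|\langle h_0\rangle-r_0\langle h_\pa\rangle|\leq\sigma\langle|h_\pa|\rangle\,.
\end{equation}
Repeating the steps above, the binned observables obey Eqs.~(\ref{eq:M1}) and
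(\ref{eq:M2}) with
\begin{equation}
\bar\delta^2\to\frac{\sigma^2\langle U\rangle}{\langle g_{00}\rangle}\,,\qquad
w\,\bar\delta\to\frac{\sigma\langle|h_\pa|\rangle}
{\sqrt{\langle g_{00}\rangle\langle g_{\perp\perp}\rangle}}\,.
\end{equation}
Binning thus affects the first test at order $\sigma^2$, and the second only
through the product of $\sigma$ and $J_9$. We claim Eq.~(\ref{eq:III}) only at
fixed $q^2$.

\section{Conclusions}\label{sec:concl}

Low recoil universality in $\bar B\to\bar K^*\ell^+\ell^-$ decays implies the
inequalities (\ref{eq:I})--(\ref{eq:III}) in the complete semileptonic
dimension-six basis. They hold for $\ell=e,\mu,\tau$. They need neither bounds on
the scalar and tensor couplings nor a heavy quark expansion of the tensor operator
matrix elements. The second inequality has the linear sensitivity of $J_7$, but
the NP background that limited the $J_7$ test in Ref.~\cite{BHD} cannot violate
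it. Equations (\ref{eq:M1}) and (\ref{eq:M2}) turn an observed violation into a
lower bound on the non-universal amplitude.

At leading order the twelve angular coefficients obey exactly three independent
relations, Eqs.~(\ref{eq:old}) and (\ref{eq:new}). The last one restores the form
factor independence of $\HT2$ through Eq.~(\ref{eq:H2hat}). All form factor free
information at a given $q^2$ is contained in $\HT3$, $\HT5$ and the new
observable $\HT6$.

These results are analytic, and we have not applied them to data. An application
needs the coefficients $J_{2s,2c,3,4,8,9}$ with their correlations, from a fit
that does not impose $J_{1s}=3J_{2s}$ or $J_{1c}=-J_{2c}$, together with a range
for $f_0/f_\pa$ in each bin. Reference \cite{LHCb} includes such a fit.

\appendix

\section{Angular observables}\label{app:J}

The $J_i$ are defined by
\begin{equation}
\begin{split}
\frac{8\pi}3\frac{d^4\Gamma}{dq^2\,d\cos\theta_\ell\,d\cos\theta_K\,d\phi}={}&
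(J_{1s}+J_{2s}\cos2\theta_\ell+J_{6s}\cos\theta_\ell)\sin^2\theta_K\\
&+(J_{1c}+J_{2c}\cos2\theta_\ell+J_{6c}\cos\theta_\ell)\cos^2\theta_K\\
&+(J_3\cos2\phi+J_9\sin2\phi)\sin^2\theta_K\sin^2\theta_\ell\\
&+(J_4\cos\phi+J_8\sin\phi)\sin2\theta_K\sin2\theta_\ell\\
&+(J_5\cos\phi+J_7\sin\phi)\sin2\theta_K\sin\theta_\ell\,.
\end{split}
\end{equation}
We take their expressions in terms of amplitudes from Appendix B of
Ref.~\cite{BHD}; see Ref.~\cite{GHZ} for a derivation in the helicity formalism.
Our amplitudes are related to those of Ref.~\cite{BHD} by
\begin{equation}
\begin{gathered}
\cV_i=\frac{A_i^R+A_i^L}{\sqrt2}\,,\quad\cA_i=\frac{A_i^R-A_i^L}{\sqrt2}\,,\quad
\cS=\frac{A_S}{\sqrt2}\,,\quad\cP=\frac{\mh A_t}{\sqrt2}\,,\\
(\cE_0,\cE_\pa,\cE_\perp)=(\sqrt8A_{t0},4A_{t\pa},4A_{t\perp})\,,\qquad
(\cB_0,\cB_\pa,\cB_\perp)=(\sqrt8A_{\pa\perp},4A_{0\pa},4A_{0\perp})\,.
\end{gathered}
\end{equation}
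In terms of the standard form factors $V$, $A_{0,1,2}$ and $T_{1,2,3}$,
\begin{equation}
\begin{gathered}
f_\perp=\frac{N\sqrt{2\lambda}\,V}{M_+}\,,\quad f_\pa=\sqrt2NM_+A_1\,,\quad
f_0=N\frac{(M_+M_--q^2)M_+^2A_1-\lambda A_2}{2M_{K^*}M_+\sqrt{q^2}}\,,\quad
f_t=\frac{N\sqrt{2\lambda}\,A_0}{m_b+m_s}\,,\\
t_\perp=\frac{8N\sqrt\lambda\,T_1}{\sqrt{q^2}}\,,\quad
t_\pa=\frac{8NM_+M_-T_2}{\sqrt{q^2}}\,,\quad
t_0=\frac{\sqrt8N}{M_{K^*}}\Big[(M_B^2+3M_{K^*}^2-q^2)T_2-\frac{\lambda T_3}{M_+M_-}\Big]\,.
\end{gathered}
\end{equation}
Here $M_\pm=M_B\pm M_{K^*}$ and $\lambda=(M_+^2-q^2)(M_-^2-q^2)$. The factor $N$
is the common normalization of Ref.~\cite{BHD}, with its irrelevant phase removed.

We regroup the amplitudes by lepton helicity into two-component vectors,
\begin{equation}
x_i=(\cV_i+\mh\cE_i,\ \beta\cA_i)\,,\quad
\tilde x_i=-(\beta\cA_i,\ \cV_i+\mh\cE_i)\,,\quad
y_i=(\cE_i+\mh\cV_i,\ \beta\cB_i)\,,\quad s=(\beta\cS,\ \cP)\,.
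\end{equation}
This extends the vector notation of Refs.~\cite{Egede,Anatomy}. Analogous
vector--tensor combinations are used for $B\to D^*\ell\nu$ decays \cite{ADMN}.
With $M_{ij}=x_i\cdot x_j^*-y_i\cdot y_j^*$ and $\hat J_i=4J_i/3$,
\begin{equation}\label{eq:J}
\begin{aligned}
\hat J_{1s}&=\tfrac34(|x_\pa|^2+|x_\perp|^2)+\tfrac14(|y_\pa|^2+|y_\perp|^2)\,,&
\hat J_{1c}&=|x_0|^2+|y_0|^2+2|s|^2\,,\\
\hat J_{2s}&=\tfrac14(M_{\perp\perp}+M_{\pa\pa})\,,&\hat J_{2c}&=-M_{00}\,,\\
\hat J_3&=\tfrac12(M_{\perp\perp}-M_{\pa\pa})\,,&\hat J_4&=\re M_{0\pa}/\sqrt2\,,\\
\hat J_5&=\sqrt2\,\re(x_0\cdot\tilde x_\perp^*-y_\pa\cdot s^*)\,,&
\hat J_{6s}&=2\,\re(x_\pa\cdot\tilde x_\perp^*)\,,\\
\hat J_7&=\sqrt2\,\im(x_0\cdot\tilde x_\pa^*+y_\perp\cdot s^*)\,,&
\hat J_{6c}&=4\,\re(y_0\cdot s^*)\,,\\
\hat J_8&=\im M_{0\perp}/\sqrt2\,,&\hat J_9&=-\im M_{\pa\perp}\,.
\end{aligned}
\end{equation}
The terms linear in $\mh$ cancel in $M_{ij}$, leaving
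\begin{equation}
M_{ij}=\beta^2\big(\cV_i\cV_j^*+\cA_i\cA_j^*-\cE_i\cE_j^*-\cB_i\cB_j^*\big)\,.
\end{equation}
For $i=0,\pa$ the combination
$\cE_i\cE_\perp^*+\cB_i\cB_\perp^*=-2t_it_\perp\re(\wc T\wc{T5}^*)$ is real, so
tensors drop out of $J_{8,9}$. With this, multiplying out Eq.~(\ref{eq:J})
reproduces the expressions of Ref.~\cite{BHD} term by term. It also gives
Eqs.~(\ref{eq:g}) and (\ref{eq:h}) for the entries defined in
Eq.~(\ref{eq:defs}), and
\begin{equation}\label{eq:sums}
|x_\pa|^2+|x_\perp|^2=\tfrac43(J_{1s}+J_{2s})\,,\qquad
|y_\pa|^2+|y_\perp|^2=Y_s\,,\qquad|y_0|^2+|s|^2=Y_c\,.
\end{equation}
At leading order $x_0=rx_\pa$ and $y_0=ry_\pa$. Since
$x_\pa\cdot\tilde x_\pa^*$ is real, the first term of $\hat J_7$ then vanishes.
Equations (\ref{eq:scal}) and (\ref{eq:H6}) follow by inserting
Eqs.~(\ref{eq:amps}) and (\ref{eq:IW}).

\section{The bound on $Q_3$}\label{app:III}

From Eqs.~(\ref{eq:defs}) and (\ref{eq:J}),
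\begin{equation}\label{eq:Q3vec}
\frac k3\,Q_3=\beta\,(g_{0\pa}p_0-g_{00}p_\pa+g_{\pa\pa}p_c)
=\re\big(\xi\cdot\tilde x_\perp^*+\zeta\cdot s^*\big)\,,
\end{equation}
where $\xi=g_{0\pa}x_0-g_{00}x_\pa$ and $\zeta=g_{\pa\pa}y_0-g_{0\pa}y_\pa$. For
$\delta=0$, Eq.~(\ref{eq:gUu}) gives
\begin{equation}
rg_{0\pa}-g_{00}=r_Tud\,,\quad r_Tg_{0\pa}-g_{00}=rUd\,,\quad
rg_{\pa\pa}-g_{0\pa}=ud\,,\quad r_Tg_{\pa\pa}-g_{0\pa}=Ud\,.
\end{equation}
Together with Eq.~(\ref{eq:prop}) this yields
\begin{equation}
\xi=d\,\big(r_Tu\,\cV_\pa+\mh\,rU\cE_\pa,\ \beta r_Tu\,\cA_\pa\big)\,,\qquad
\zeta=d\,\big(U\cE_\pa+\mh\,u\,\cV_\pa,\ \beta U\cB_\pa\big)\,.
\end{equation}
If $U=0$ or $u=0$, both vectors vanish and $Q_3=Q_1=0$. Otherwise set
$\alpha=|\cA_\pa|^2/U$, $\gamma=|\cB_\pa|^2/u$ and
$z=2\mh\,\re(\cV_\pa\cE_\pa^*)$. Then
\begin{equation}
\begin{aligned}
|\xi|^2&=Uud^2\big[r_T^2u(1-\mh^2\alpha)+\mh^2r^2U(1-\gamma)+rr_Tz\big]\,,\\
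|y_0|^2&=r_T^2u(1-\mh^2\gamma)+\mh^2r^2U(1-\alpha)+rr_Tz\,,\\
|\zeta|^2&=Uud^2\big[U(1-\mh^2\gamma)+\mh^2u(1-\alpha)+z\big]\,,\\
|x_\pa|^2&=U(1-\mh^2\alpha)+\mh^2u(1-\gamma)+z\,.
\end{aligned}
\end{equation}
Comparing these lines and using Eq.~(\ref{eq:Q1}),
\begin{equation}
|\xi|^2=k^2Q_1\big[|y_0|^2+\mh^2(\alpha-\gamma)g_{00}\big]\,,\qquad
|\zeta|^2=k^2Q_1\big[|x_\pa|^2+\mh^2(\alpha-\gamma)g_{\pa\pa}\big]\,.
\end{equation}
Let $b_0^2=|y_0|^2+\mh^2|g_{00}|$ and $b_\pa^2=|x_\pa|^2+\mh^2|g_{\pa\pa}|$. Since
$|\alpha-\gamma|\leq1$ and $|\tilde x_\perp|=|x_\perp|$, two applications of the
Cauchy-Schwarz inequality to Eq.~(\ref{eq:Q3vec}) give
\begin{equation}
\frac{Q_3^2}9\leq Q_1\big(b_0|x_\perp|+|s|\,b_\pa\big)^2
\leq Q_1\big(b_0^2+|s|^2\big)\big(|x_\perp|^2+b_\pa^2\big)\,.
\end{equation}
By Eq.~(\ref{eq:sums}) this is Eq.~(\ref{eq:III}).

For $\mh=0$ equality holds if $\tilde x_\perp$ and $s$ are positive multiples of
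$\xi$ and $\zeta$, and $|x_\perp||s|=b_0b_\pa$. This can be arranged by choosing
$v_+$, $a_+$, $\Delta_S$ and $\tilde\Delta_P$. The constant is therefore optimal.

\section{Completeness}\label{app:compl}

\subsection{Arbitrary form factors}

Take generic values of the $g_{ij}$ and $h_i$ with $Q_{1,2}>0$. We construct
amplitudes with $\delta=0$ that reproduce them. Let $g$ be the $2\times2$ block in
the order $(\pa,0)$, and set
\begin{equation}
r=h_0/h_\pa\,,\qquad e=(1,r)^T\,,\qquad n=(-r,1)^T\,.
\end{equation}
Then $\det g=-k^2Q_1<0$ and $n^Tgn=-k^3Q_2/h_\pa^2<0$. Hence
$U\equiv\det g/(n^Tgn)$ is positive.

The matrix $g-Uee^T$ has determinant $\det g-U\,n^Tgn=0$ and is negative on $n$.
It thus equals $-\tau\,tt^T$ for a real vector $t=(t_\pa,t_0)^T$ and $\tau>0$.
Choose $\cA_i=0$ and $\cV_\pa=\sqrt U$. Choose $\cV_\perp$ with imaginary part
$-h_\pa/\sqrt U$ and a real part large enough that
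$|\cV_\perp|^2>g_{\perp\perp}$. Finally, fix $t_\perp$ by
$\tau t_\perp^2=|\cV_\perp|^2-g_{\perp\perp}$. Equations (\ref{eq:g}) and
(\ref{eq:h}) now return the six given values.

\subsection{Leading order}

We show that, for each $0\leq\mh<1$, the ten quantities
\begin{equation}\label{eq:ten}
r,\quad|y_\pa|^2,\quad|y_\perp|^2,\quad g_{\pa\pa},\quad g_{\perp\perp},\quad
h_\pa,\quad p_\pa,\quad p_c,\quad p_7,\quad|s|^2
\end{equation}
are functionally independent. They are analytic in the couplings and form
factors, so it suffices to find one point where the Jacobian has rank ten.

The couplings allow $\cV_{\pa,\perp}$, $\cA_{\pa,\perp}$, $\cS$ and $\cP$ to be
varied freely. Take $\cV_{\pa,\perp}$ real and positive, and $\cA_{\pa,\perp}$
nonzero with a common phase $\psi=\pi/2$. In both cases below $\mh\cE_i=0$, so
that
\begin{equation}
\frac{\partial h_\pa}{\partial\arg\cV_\pa}=|\cV_\pa\cV_\perp|\,,\qquad
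\frac{\partial h_\pa}{\partial\psi}=0\,,\qquad
\frac{\partial p_\pa}{\partial\psi}=|\cV_\pa\cA_\perp|+|\cA_\pa\cV_\perp|\,.
\end{equation}

For $\mh\neq0$ take $\wc T=\wc{T5}=0$ and $\cP\neq0$. Then $|y_i|=\mh|\cV_i|$,
$p_c=r\mh\,\re(\cV_\pa\cS^*)$ and $p_7=\mh\,\im(\cV_\perp\cS^*)$. Use the
parameters
\begin{equation}
r,\quad|\cV_\pa|,\quad|\cV_\perp|,\quad|\cA_\pa|,\quad|\cA_\perp|,\quad
\arg\cV_\pa,\quad\psi,\quad\re\,\cS,\quad\im\,\cS,\quad|\cP|\,.
\end{equation}

For $\mh=0$ take $\wc T=0$, real $\wc{T5}\neq0$ and $\im\,\cS\neq0$. Then
$|y_i|^2=2c_T^2\tau f_i^2$, $p_c=\cE_0\,\re\,\cS$ and
$p_7=-\cB_\perp\im\,\cP$. Use the parameters
\begin{equation}
r,\quad f_\pa,\quad f_\perp,\quad|\cA_\pa|,\quad|\cA_\perp|,\quad
\arg\cV_\pa,\quad\psi,\quad\re\,\cS,\quad\im\,\cP,\quad\im\,\cS\,,
\end{equation}
with $f_{\pa,\perp}$ varied at fixed $\cV_{\pa,\perp}$ and $\cA_{\pa,\perp}$.

In both cases the Jacobian of the list (\ref{eq:ten}) is triangular with nonzero
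diagonal. This list is related invertibly to the nine coordinates
(\ref{eq:nine}) together with $|y_\perp|^2$. The nine coordinates therefore cover
an open set, and at a generic point $|y_\perp|^2$ can be varied while they are
held fixed.

\begin{thebibliography}{99}
\bibitem{GP} B.~Grinstein and D.~Pirjol, arXiv:hep-ph/0404250.
\bibitem{BBF} M.~Beylich, G.~Buchalla and T.~Feldmann, arXiv:1101.5118.
\bibitem{BHD10} C.~Bobeth, G.~Hiller and D.~van Dyk, arXiv:1006.5013.
\bibitem{BHD} C.~Bobeth, G.~Hiller and D.~van Dyk, arXiv:1212.2321.
\bibitem{BBJ} F.~Beaujean, C.~Bobeth and S.~Jahn, arXiv:1508.01526.
\bibitem{BHN} S.~Bra\ss, G.~Hiller and I.~Ni\v sand\v zi\'c, arXiv:1606.00775.
\bibitem{Egede} U.~Egede, T.~Hurth, J.~Matias, M.~Ramon and W.~Reece,
 arXiv:1005.0571.
\bibitem{Anatomy} J.~Matias, F.~Mescia, M.~Ramon and J.~Virto, arXiv:1202.4266.
\bibitem{DS} D.~Das and R.~Sinha, arXiv:1205.1438.
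\bibitem{MSD} R.~Mandal, R.~Sinha and D.~Das, arXiv:1409.3088.
\bibitem{HZ} G.~Hiller and R.~Zwicky, arXiv:1312.1923.
\bibitem{LHCb} LHCb Collaboration, Phys.\ Rev.\ Lett.\ {\bf 137}, 021802 (2026),
 arXiv:2512.18053.
\bibitem{BHP} C.~Bobeth, G.~Hiller and G.~Piranishvili, arXiv:0805.2525.
\bibitem{GHZ} J.~Gratrex, M.~Hopfer and R.~Zwicky, arXiv:1506.03970.
\bibitem{ADMN} M.~Alguer\'o, S.~Descotes-Genon, J.~Matias and M.~Novoa-Brunet,
 arXiv:2003.02533.
\end{thebibliography}

\end{document}
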